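\documentclass[leqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{wrn}[thm]{Warning}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Nm}{\mathrm{Nm}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
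\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\tE}{\widetilde{E}}
\newcommand{\uE}{\underline{E}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator*{\colim}{colim}

\title{The parametrized Tate construction for extensions of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To an extension $1\to K\to\Gamma\to G\to 1$ of finite groups, Quigley and Shah attach a Tate construction with values in genuine $G$-spectra. They prove that its descriptions by recollement, by ambidexterity and by assembly coincide. All three make sense when $\Gamma$ is any Lie group and $G$ is compact. We show that they coincide for the extension and all of its pullbacks if and only if the sphere is compact in proper $\pi_0\Gamma$-spectra and $\pi_0\Gamma$ acts on $\pi_1\Gamma$ through a finite group. Under the first condition we also give an exact criterion for a single extension. When the criterion holds, the Tate construction has a unique lax monoidal structure with all finite-index norms. In contrast, Klein's Tate construction for a free group of infinite rank has no lax monoidal structure at all.
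\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Tate cohomology of a finite group measures the failure of the norm from coinvariants to invariants to be invertible. Farrell \cite{Far} extended it to groups of finite virtual cohomological dimension, and Greenlees and May \cite{GM} to compact Lie groups. Klein \cite{Kle1,Kle2} defined a norm map for every topological group, and Nikolaus and Scholze \cite[\S I.4]{NS} used its universal property to study products.

Quigley and Shah \cite{QS} refined the theory so that it takes values in genuine $G$-spectra. Their \emph{parametrized Tate construction} depends on an extension
\[ \psi=[1\to K\to\Gamma\xrightarrow{\rho}G\to1]. \]
Their main theorem says that three definitions of it agree when $K$ and $G$ are finite. In this paper $\Gamma$ is an arbitrary Lie group and $G$ is a compact Lie group, and we ask exactly how far that theorem extends.

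Let $\cF$ be the family of compact subgroups of $\Gamma$ that are \emph{$K$-free}, that is, meet $K$ trivially. Put $B=E\cF/K$. This is a $G$-space, and we write $p\colon B\to\ast$ for the projection. The input of the Tate construction is an object of $\Loc(B)=\Fun_G(B,\underline{\Sp}^G)$, and $p_*=(-)^{h_GK}$ is the functor of parametrized homotopy fixed points. There are three maps to $p_*$ whose cofibers deserve the name $(-)^{t_GK}$.
\begin{enumerate}
\item \emph{Recollement.} The $\infty$-category $\Loc(B)$ embeds in proper genuine $\Gamma$-spectra in two ways, by $j_!$ as the $\cF$-torsion objects and by $j_*$ as the $\cF$-complete objects. Taking $K$-fixed points gives $\nu\colon\Psi^Kj_!\to\Psi^Kj_*\simeq p_*$.
\item \emph{Ambidexterity.} There is Cnossen's twisted norm $\Nm\colon p_!(D_B\otimes-)\to p_*$ \cite{Cno}. For finite $K$ it is the norm of Hopkins and Lurie \cite{HL}.
\item \emph{Assembly.} An \emph{assembly map} is a transformation of $G$-functors $F\to p_*$ such that, in every fiber, $F$ preserves colimits and the transformation is an equivalence on compact objects. It is unique.
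\end{enumerate}
For formal reasons (2) and (3) always agree (Proposition \ref{prp:twisted}). The question is whether they agree with (1).

\begin{dfn}
The extension $\psi$ is \emph{tame} if $\nu$ is an assembly map, so that the three constructions coincide. It is \emph{universally tame} if its pullback along every homomorphism $G'\to G$ of compact Lie groups is tame.
\end{dfn}

\begin{dfn}
A Lie group $\Gamma$ is \emph{stably finite} if the sphere is a compact object of the $\infty$-category $\Sp^\Gamma$ of proper $\Gamma$-spectra.
\end{dfn}

This holds if the classifying space $\uE\Gamma$ for proper actions has a finite model. B\'arcenas, Degrijse and Patchkoria \cite[Thm.~1.3]{BDP} characterize the condition for countable discrete groups. Such a group is stably finite exactly when it has finite Mackey cohomological dimension, finitely many conjugacy classes of finite subgroups, and Weyl groups of finite subgroups of type $FP_\infty$.

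\begin{thmx}\label{thmA}
An extension $\psi$ of a compact Lie group $G$ by a Lie group $K$ is universally tame if and only if
\begin{enumerate}
\item[(i)] the discrete group $\pi_0\Gamma$ is stably finite, and
\item[(ii)] the conjugation action of $\pi_0\Gamma$ on $\pi_1\Gamma$ factors through a finite group.
\end{enumerate}
\end{thmx}

\begin{exm}\label{exm:intro}
\begin{enumerate}
\item Both conditions hold if $\Gamma$ has finitely many components. This includes every extension of compact Lie groups, split or not.
\item If $\Gamma$ is discrete, only (i) remains. It holds for arithmetic groups, hyperbolic groups, mapping class groups and $\mathrm{Out}(F_n)$, which have finite models for $\uE\Gamma$.
\item It is not enough that $BK$ be a finite complex and $G$ a finite group. Leary and Nucinkis \cite{LN} construct such extensions with infinitely many conjugacy classes of finite subgroups, and these violate (i).
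\item Let $\Gamma=\bT^2\rtimes\bZ$, where the generator acts by $(x,y)\mapsto(xy,y)$, and let $\rho\colon\Gamma\to\bT$ be the coordinate $y$. Then $K=\bT\times\bZ$, and (i) holds while (ii) fails. By Theorem \ref{thmB} below, this extension is not tame, because the circle $1\times\bT$ has the infinite orbit $\{(n,1)\}$ in $\pi_1\Gamma=\bZ^2$.
\end{enumerate}
\end{exm}

\subsection{Motivation and earlier work}

\begin{rem}[Compact groups]
For compact $\Gamma$, the comparison of (1) and (2) is essentially the Adams isomorphism \cite[II.7]{LMS}. An axiomatic treatment for finite groups is given in \cite{CLL}. We claim no novelty for that case of Theorem \ref{thmA}. What is new is the treatment of noncompact groups, and above all the necessity of (i) and (ii).
\end{rem}

\begin{rem}[Farrell--Tate cohomology]
The recollement construction is visibly built from compact subgroups. Since $\Sp^\Gamma$ is a limit over the proper orbit category, the cofiber of $\nu$ is
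\[ \lim_{\Gamma/L}\ \coind_{\rho L}^G\ X^{t_{\rho L}(L\cap K)},\qquad L\leq\Gamma\text{ compact}. \]
Tameness says that this limit also computes the construction defined by the dualizing spectrum. For $G=1$ and a discrete group with finite $\uE\Gamma$, reductions of Klein's norm to finite subgroups appear in \cite{Kle1,AP,HP}.
\end{rem}

\begin{rem}[Products]
Nikolaus and Scholze \cite[Thm.~I.4.1(vi)]{NS} show that the Tate construction of a space is uniquely lax symmetric monoidal, provided that it vanishes on induced objects. Raksit \cite{Rak} extends their method to three functor formalisms. Quigley and Shah \cite[\S5]{QS} add Hill--Hopkins--Ravenel norms when $G$ is finite, $K$ is compact and $\psi$ is split. Coherent finite-index norms on $G$-spectra for compact Lie groups are constructed by Hilman, Juran and Stewart \cite{HJS}.
\end{rem}

\subsection{Further results}

Under (i) we can decide tameness one extension at a time. Call an object of $\Loc(B)$ \emph{induced} if it lies in the thick $\otimes$-ideal generated by the compact objects.

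\begin{thmx}\label{thmB}
Suppose that $\pi_0\Gamma$ is stably finite. Then $\psi$ is tame if and only if the following holds:
\begin{itemize}
\item[$(\circ)$] the class in $\pi_1\Gamma$ of every $K$-free circle subgroup of $\Gamma$ has a finite orbit under conjugation.
\end{itemize}
In that case $(-)^{t_GK}$ vanishes on induced objects.
\end{thmx}

Condition $(\circ)$ is automatic if $G$ is finite, since there are then no $K$-free circles. It is also automatic if $K$ is compact or discrete, since a subgroup of finite index in $\Gamma$ then acts trivially on $\pi_1\Gamma$.

\begin{thmx}\label{thmC}
Suppose that $\pi_0\Gamma$ is stably finite and $\psi$ is tame. Then $(-)^{t_GK}$ and the transformation $\beta\colon(-)^{h_GK}\to(-)^{t_GK}$ admit lax $G$-symmetric monoidal structures, with norms along all inclusions of finite index. The space of such structures extending the given one on $(-)^{h_GK}$ is contractible.
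\end{thmx}

One might hope that the cofiber of the assembly map stays multiplicative when the comparison fails. This is false even for $G=1$, so the hypothesis of \cite[Thm.~I.4.1(vi)]{NS} cannot simply be deleted.

\begin{thmx}\label{thmD}
If $K$ is a free group of countably infinite rank, then Klein's Tate construction $\Sp^{BK}\to\Sp$ admits no lax monoidal structure.
\end{thmx}

\begin{rem}
Two questions are left open. We do not characterize the tameness of a single extension when $\pi_0\Gamma$ is not stably finite. Nor do we claim that the hypotheses of Theorem \ref{thmC} are necessary for its conclusion.
\end{rem}

\subsection{Outline}

Section \ref{sec:rec} sets up the three norm maps. Section \ref{sec:circle} proves Theorem \ref{thmB}. Sufficiency of $(\circ)$ is a statement about orbit types, and necessity comes from the localization theorem for circle actions.

Section \ref{sec:finite} proves Theorem \ref{thmA}. The difficulty is that $B$ only records centralizers of compact subgroups, whereas stable finiteness concerns their Weyl groups. We first produce a stable map that behaves like the transfer of a torsion-free subgroup of index $n$, although no such subgroup need exist. We then apply the $n$th power operation to it. This imitates Serre's proof that a virtually torsion-free group of finite virtual cohomological dimension acts properly on a finite-dimensional contractible complex \cite{Ser}.

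Section \ref{sec:mult} proves Theorems \ref{thmC} and \ref{thmD}.

\subsection{Notation and terminology}

Lie groups are second countable, and $\Gamma^0$ is the identity component of $\Gamma$. We write $\Pi=\pi_0\Gamma$, and $\Gamma_H=\rho^{-1}(H)$ for a closed subgroup $H\leq G$. The circle group is $\bT$. The unit of any $\infty$-category of equivariant spectra is $\bS$, mapping spectra are $\map(-,-)$, and internal homs are $F(-,-)$. We often write $Z_+$ for $\Sigma^\infty_+Z$. We use parametrized higher category theory as in \cite{QS,Cno}.

\section{The \texorpdfstring{$\cF$}{F}-recollement on proper \texorpdfstring{$\Gamma$}{Gamma}-spectra}\label{sec:rec}

This section fixes our foundations and constructs the three maps of the introduction. Most of it is formal or known.

\subsection{Conventions on proper equivariant stable homotopy theory}

Let $\cO_\Gamma$ be the $\infty$-category of orbits $\Gamma/L$ with $L$ compact. A \emph{proper $\Gamma$-space} is a presheaf on $\cO_\Gamma$. Every $\Gamma$-space determines one, and the point determines $\uE\Gamma$. For a proper $\Gamma$-space $Z$, put
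\[ \Loc(Z)=\lim_{\Gamma/L\to Z}\Sp^L. \]
By \cite{LNP}, $\Loc(\uE\Gamma)$ is the $\infty$-category $\Sp^\Gamma$ of \cite{DHLPS}. We use the following facts; see \cite{DHLPS,LNP,Cno,LMS}.
\begin{enumerate}
\item[(P1)] Pullback along a map $f$ of proper $\Gamma$-spaces is symmetric monoidal. It has adjoints $f_!\dashv f^*\dashv f_*$ satisfying base change, and $f_!$ satisfies the projection formula. The objects $s_!\bS$, for $s\colon\Gamma/L\to Z$, are compact generators of $\Loc(Z)$. For a closed subgroup we obtain $\ind\dashv\res\dashv\coind$.
\item[(P2)] A homomorphism $\alpha$ of Lie groups induces a symmetric monoidal left adjoint $\alpha^*$ commuting with $\Sigma^\infty_+$. We denote its right adjoint by $\alpha_*$, or by $\Psi^N$ if $\alpha$ is surjective with kernel $N$.
\item[(P3)] For compact groups $M\leq L$ there is the Wirthm\"uller equivalence $\ind_M^LX\simeq\coind_M^L(S^T\otimes X)$, where $T$ is the tangent representation of $L/M$. For a homomorphism $\alpha$ of compact Lie groups, $\alpha_*$ preserves colimits and satisfies the projection formula.
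\item[(P4)] If $\Gamma$ has finitely many components, its maximal compact subgroups $L$ are conjugate and meet every component. Moreover $\Gamma/L$ is $L$-diffeomorphic to a representation and is a model for $\uE\Gamma$ \cite{Abe}. Hence restriction is an equivalence $\Sp^\Gamma\simeq\Sp^L$.
\item[(P5)] A proper smooth $\Gamma$-manifold is a finite-dimensional $\Gamma$-CW complex, which is finite if the action is cocompact \cite{Ill}.
\end{enumerate}
We call a $\Gamma$-spectrum \emph{free} if it lies in the localizing subcategory generated by $\Gamma_+$. That subcategory is equivalent to $\Sp^{B\Gamma}$. If $\Gamma$ is discrete, a rational free $\Gamma$-spectrum $X$ is Borel complete, as one checks on finite subgroups. In that case $\map(\bS,X)\simeq X^{h\Gamma}$.

\begin{lem}\label{lem:push}
Let $q\colon\Gamma\to\Lambda$ be a surjection of Lie groups. Then $q_*$ commutes with restriction to closed subgroups of $\Lambda$. Suppose further that $\Lambda$ is discrete and that $\ker q$ has finitely many components. If $\Lambda_0\leq\Lambda$ is finite and $L$ is maximal compact in $q^{-1}\Lambda_0$, then
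\[ \res_{\Lambda_0}q_*X\simeq\Psi^{L\cap\ker q}\res_LX. \]
In this case $q_*$ preserves colimits, satisfies the projection formula, and commutes with induction from subgroups of $\Lambda$.
\end{lem}
\begin{proof}
The first claim is adjoint to the equivalence $\ind q^*\simeq q^*\ind$, which is clear on orbits. The displayed formula then follows from (P4). The remaining claims can be checked on finite subgroups of $\Lambda$, where the first two follow from (P3). For the last, the double coset formula reduces us to sums of inductions of finite index. These are also coinductions, so they commute with $q_*$.
\end{proof}

Let $\cQ$ be the family of compact subgroups of $\Gamma$ that contain no maximal compact subgroup of $\Gamma^0$. Take $q\colon\Gamma\to\Pi$ and $L$ as in the lemma. Then $C=L\cap\Gamma^0$ is maximal compact in $\Gamma^0$, and $\Psi^C(\tE\cQ\otimes-)$ is the geometric fixed point functor $\Phi^C$ on $\Sp^L$. Since $\Phi^C$ undoes inflation, the natural map
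\begin{equation}\label{eq:geom}
X\longrightarrow q_*(\tE\cQ\otimes q^*X)
\end{equation}
is an equivalence for all $X\in\Sp^\Pi$.

\begin{lem}\label{lem:finite}
\begin{enumerate}
\item $\Gamma$ is stably finite if and only if $\Pi$ is. In that case $\cd_\bQ\Pi<\infty$.
\item Let $G'\to G$ be a homomorphism of compact Lie groups, and let $\Gamma'=\Gamma\times_GG'$. If $\Gamma$ is stably finite, so is $\Gamma'$. In any case the map $\pi_1\Gamma'\to\pi_1\Gamma\times\pi_1G'$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By (P4), $q^*(\Pi/\Lambda_{0+})\simeq\Gamma/L_+$, so $q^*$ preserves compact objects. This gives one implication, and \eqref{eq:geom} gives the other. Taking underlying rational chains sends compact $\Pi$-spectra to perfect complexes of $\bQ\Pi$-modules, and it sends $\bS$ to $\bQ$.

(2) The group $\Gamma'$ acts properly and cocompactly on each orbit $\Gamma/L$. By (P5), restriction to $\Gamma'$ preserves compact objects. Finally, $(\Gamma\times G')/\Gamma'\cong G$ and $\pi_2G=0$.
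\end{proof}

\subsection{Three norm maps}

Let $j\colon E\cF\to\uE\Gamma$ be the inclusion. It is a monomorphism of presheaves. By base change, $j_!$ and $j_*$ are fully faithful, with
\[ j_!j^*\simeq E\cF_+\otimes-,\qquad j_*j^*\simeq F(E\cF_+,-). \]
Both functors commute with restriction to closed subgroups.

\begin{obs}
Consider the functor $\Gamma/H\mapsto G/\rho H$ from the orbits with isotropy in $\cF$ to $\cO_G$. It is an equivalence on every slice, because $H\cong\rho H$. It is therefore a right fibration, and it classifies $B=E\cF/K$. The same isomorphisms give an equivalence $\Loc(E\cF)\simeq\Loc(B)$, under which $j^*\rho^*\simeq p^*$. Passing to right adjoints gives $\Psi^Kj_*\simeq p_*$. For finite groups this is \cite[\S3]{QS}.

The map $j_!\to j_*$ now induces $\nu$. By Lemma \ref{lem:push} it is a transformation of $G$-functors. Its fiber over $G/H$ is the corresponding map for the extension $K\to\Gamma_H\to H$.
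\end{obs}

\begin{wrn}
When $K$ is finite, $B$ is a Borel $G$-space \cite[\S4.1]{QS}. This can fail when $K$ has positive dimension, and for us $B$ always means $E\cF/K$.
\end{wrn}

Now let $S$ be any $G$-space, with projection $p\colon S\to\ast$. The source of an assembly map is the relative left Kan extension of the restriction of $p_*$ to compact objects. Hence any two assembly maps are uniquely equivalent over $p_*$.

Following \cite{Cno}, let $\Delta\colon S\to S\times S$ be the diagonal and put $D_S=\pr_{1*}\Delta_!\bS$. The twisted norm $\Nm\colon p_!(D_S\otimes X)\to p_*X$ is adjoint to
\[ p^*p_!(D_S\otimes X)\simeq\pr_{2!}(\pr_1^*D_S\otimes\pr_1^*X)\longrightarrow\pr_{2!}(\Delta_!\bS\otimes\pr_1^*X)\simeq X. \]
If $S=B$ and $K$ is finite, then $\Delta$ is a finite covering. So $\Delta_!\simeq\Delta_*$ and $D_B\simeq\bS$, and the formula becomes that of Hopkins and Lurie. The next result is in the spirit of \cite[Thm.~I.4.1]{NS}, \cite[\S5.5]{QS} and \cite[\S3]{Cno}. We include the short argument.

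\begin{prp}\label{prp:twisted}
For every $G$-space $S$, the twisted norm is an assembly map.
\end{prp}
\begin{proof}
The source commutes with colimits and with induction. The target commutes with induction too, because by (P3) induction is a parametrized right adjoint. As $\Nm$ is a transformation of $G$-functors, it is compatible with these identifications. Every generator $s_!\bS$ is induced from the generator attached to a fixed point of a subgroup. So we may assume that $s\colon\ast\to S$.

The projection formula and base change give $p_!(D_S\otimes s_!\bS)\simeq s^*D_S\simeq p_*s_!\bS$. Under this equivalence, $\Nm$ is adjoint to the restriction to $\{s\}\times S$ of the counit $\pr_1^*\pr_{1*}\Delta_!\bS\to\Delta_!\bS$. That restriction is the counit $p^*p_*s_!\bS\to s_!\bS$. Hence $\Nm$ is an equivalence on $s_!\bS$.
\end{proof}

\section{The circle condition}\label{sec:circle}

In this section we prove Theorem \ref{thmB}.

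\subsection{Locally nilpotent objects}

We use the nilpotence of Mathew, Naumann and Noel \cite{MNN}, in a form that will later be convenient for norms.

\begin{dfn}
Let $L\leq\Gamma$ be compact. A \emph{test map} is a map $u\colon S^0\to Y$ of finite pointed $L$-complexes that is an equivalence on $M$-fixed points for all closed subgroups $M\leq L$ outside $\cF$. An $L$-spectrum $X$ is \emph{nilpotent} if $X\otimes u$ is null for some test map $u$.

A $\Gamma$-spectrum is \emph{locally nilpotent} if its restriction to every compact subgroup is nilpotent. An object $X\in\Loc(B)$ is \emph{locally nilpotent} if $j_!X$ is.
\end{dfn}

\begin{obs}\label{obs:nil}
Test maps are closed under smash products, so the nilpotent objects form a thick $\otimes$-ideal. This ideal contains $L/M_+$ for $M\in\cF$, as one sees by taking $Y$ to be the cofiber of $L/M_+\to S^0$.

If $X\otimes u$ is null, then $X$ is a retract of $X\otimes\fib(u)$. The spectrum $\fib(u)$ is compact and $\cF$-torsion, so it lies in the thick subcategory generated by the $L/M_+$ with $M\in\cF$. By (P3), each $X\otimes L/M_+$ is coinduced from $M$, hence $\cF$-complete. Completeness can be checked on compact subgroups. Therefore locally nilpotent $\Gamma$-spectra are $\cF$-complete, and $\nu$ is an equivalence on the locally nilpotent objects of $\Loc(B)$.
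\end{obs}

\begin{lem}\label{lem:orbit}
Let $H\leq\Gamma$ be compact. Suppose that every element in the image of $\pi_1H\to\pi_1\Gamma$ has a finite orbit. Then $\Gamma/H$ has finitely many $L$-orbit types for every compact $L\leq\Gamma$.
\end{lem}
\begin{proof}
Choose a maximal compact subgroup $C$ of $\Gamma^0$ containing $H^0$. Then $\Gamma=\Gamma^0N_\Gamma(C)$ and $\pi_1C=\pi_1\Gamma$. Write $C=C'Z$, where $C'$ is the commutator subgroup and $Z$ is the identity component of the center.

An element of $N_\Gamma(C)$ induces an automorphism $\theta$ of $C$. Consider its class in the finite group $\mathrm{Out}(C')$, together with the composite $\pi_1H\to\pi_1C\xrightarrow{\theta}\pi_1C$. By hypothesis these data take finitely many values.

Suppose that $\theta$ and $\theta'$ give the same data. After an inner automorphism they agree on $C'$. Then $\chi(x)=\theta(x)^{-1}\theta'(x)$ is a homomorphism $C\to Z$. Since $\pi_1Z\to\pi_1C$ is injective, $\chi$ vanishes on $\pi_1H$. As $Z$ is a torus, $\chi$ is trivial on $H^0$. It follows that every conjugate of $H^0$ is $\Gamma^0$-conjugate to one of finitely many subgroups $H_1,\dots,H_r\leq C$.

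By (P4), $\Gamma^0/H_i$ is $C$-diffeomorphic to $V\times C/H_i$ for a representation $V$. This is an open subset of the compact manifold $S^V\times C/H_i$. So it has finitely many orbit types under any closed subgroup of $C$, and hence under any compact subgroup of $\Gamma^0$. Apply this to $L\cap\Gamma^0$. We find that the groups $M_1=L\cap\gamma H^0\gamma^{-1}$ fall into finitely many $L$-conjugacy classes.

Finally, the isotropy group $M=L\cap\gamma H\gamma^{-1}$ contains $M_1$ as a normal subgroup of index at most $|\pi_0H|$. The compact Lie group $N_L(M_1)/M_1$ has only finitely many conjugacy classes of subgroups of bounded order. So there are finitely many possibilities for $M$ up to conjugacy.
\end{proof}

\begin{prp}\label{prp:nil}
If $H\in\cF$ satisfies the hypothesis of Lemma \ref{lem:orbit}, then $\ind_H^\Gamma E$ is locally nilpotent for every $E\in\Sp^H$. If $(\circ)$ holds, then every induced object is locally nilpotent.
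\end{prp}
\begin{proof}
As an $L$-complex, $\Gamma/H$ is finite-dimensional and has finitely many orbit types, all in $\cF$. Its suspension spectrum is therefore a finite extension of objects $L/M_+\otimes Y$ with $M\in\cF$, so it is nilpotent. The object $\ind E$ is a retract of $\ind\res\ind E\simeq\Gamma/H_+\otimes\ind E$. This proves the first claim.

For the second, $\pi_1H$ is generated by the classes of circle subgroups of $H$, and these are $K$-free. So the first claim applies to all the compact generators $\Gamma/H_+$.
\end{proof}

\begin{proof}[Proof of the sufficiency in Theorem \ref{thmB}]
By Lemma \ref{lem:finite}, each group $\Gamma_H$ is stably finite and inherits $(\circ)$. The inflation $\rho^*(G/H_+)=\ind_{\Gamma_H}^\Gamma\bS$ is then compact, so $\Psi^K$ preserves colimits. By Proposition \ref{prp:nil} and Observation \ref{obs:nil}, $\nu$ is an equivalence on induced objects, and in particular on compact objects. The same holds in every fiber.
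\end{proof}

\subsection{Necessity of the circle condition}

Let $\cP$ be the family of finite subgroups of $\bT$. Call a $\bT$-spectrum \emph{finite-dimensional} if it lies in the thick subcategory generated by suspension spectra of finite-dimensional pointed $\bT$-complexes. A tower of abelian groups is \emph{pro-zero} if every term receives the zero map from some later term.

\begin{lem}\label{lem:loc}
Let $(Y_m)$ be a tower of finite-dimensional $\bT$-spectra. If the tower $\pi_a^\bT Y_m$ is pro-zero for every $a$, then so is the tower $\pi_a\Phi^\bT Y_m\otimes\bQ$.
\end{lem}
\begin{proof}
Let $Y$ be a rational $\bT$-spectrum. Its Borel completion has no geometric fixed points at nontrivial finite subgroups. Thus $E\cP_+\otimes F(E\bT_+,Y)\simeq E\bT_+\otimes Y$. This has two consequences. The map $E\bT_+\otimes Y\to E\cP_+\otimes Y$ has a retraction, and there is a natural map $\Phi^\bT Y\to Y^{t\bT}$. Using the periodicity of $Y^{t\bT}$, form the natural maps
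\[ \theta_i\colon\pi_a\Phi^\bT Y\to\pi_aY^{t\bT}\cong\pi_{a+2i}Y^{t\bT}\to\pi_{a+2i-1}^\bT(E\bT_+\otimes Y)\to\pi_{a+2i-1}^\bT Y. \]

We claim that $\theta_i$ is injective for large $i$ when $Y$ is the rationalization of a finite-dimensional spectrum. The first arrow is injective by the localization theorem $\Phi^\bT Y\otimes\bQ[t^{\pm1}]\simeq Y^{t\bT}$. That equivalence is clear for sums of fixed cells of one dimension, and both sides vanish on sums of other cells. The second arrow is injective once $\pi_{a+2i}Y^{h\bT}=0$. The third is injective once $\pi_{a+2i}\Phi^\bT Y=0$, by the retraction above. Both spectra are bounded above, which proves the claim.

Given $a$ and $n$, choose $i$ such that $\theta_i$ is injective for $Y_n\otimes\bQ$. Then choose $m$ such that $Y_m\to Y_n$ is zero on $\pi_{a+2i-1}^\bT$. By naturality it is zero on $\pi_a\Phi^\bT\otimes\bQ$.
\end{proof}

\begin{proof}[Proof of the necessity in Theorem \ref{thmB}]
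Suppose that $\psi$ is tame and that $H$ is a $K$-free circle whose class has an infinite orbit. Since $K\Gamma^0$ has finite index in $\Gamma$, the orbit under $K$ is already infinite. So we may replace $G$ by $\rho H$ and assume that $H\cong G=\bT$. By Lemma \ref{lem:finite}, $\Gamma$ is still stably finite. Put $c=\Gamma/H_+$.

\emph{Step 1. For every $\bQ$-vector space $V$, the map $\map(\bS,X)\to\map(E\cF_+,X)$ is an equivalence for $X=c\otimes\rho^*\tE\cP\otimes V$.}

The $\infty$-category $\cO_\Gamma$ has countably many objects up to equivalence, and its mapping spaces have countable homotopy groups. So $E\cF$ is the union of a sequence of finite complexes $E_m$. The cofibers $M_m$ of $E_{m+}\to\bS$ are compact, and their colimit is $\tE\cF$. Put $Y_m=\Psi^KF(M_m,c)$. For $Z\in\Sp^\bT$ we have
\[ (Y_m\otimes Z)^\bT\simeq\map(M_m,c\otimes\rho^*Z). \]
Indeed, this holds for dualizable $Z$, and both sides preserve colimits. We must therefore show that $\lim_m\Phi^\bT Y_m\otimes V=0$.

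As $c$ is compact and $\psi$ is tame, $\lim_mY_m^\bT=0$. So the towers $\pi_a^\bT Y_m$ have vanishing $\lim$ and $\lim^1$. Their terms are countable, because they are groups of maps between compact objects and each $\pi_*^L(\Gamma/H_+)$ is countable. A tower of countable groups with vanishing $\lim^1$ is Mittag-Leffler \cite{Gra}. Hence these towers are pro-zero.

By Lemma \ref{lem:loc}, it remains to see that $Y_m$ is finite-dimensional. It suffices to treat $\Psi^KF(\Gamma/L_+,c)\simeq(\rho|_L)_*\res_Lc$ for $L$ compact. The $L$-complex $\Gamma/H$ is finite-dimensional, with cells of type $L/M$ for $M\in\cF$. The functor $(\rho|_L)_*$ preserves sums. By (P3) it sends $L/M_+$ to $\coind_{\rho M}^\bT S^T$, where $\dim T\leq\dim L$. Up to a shift by at most one, this is the suspension spectrum of a complex of dimension at most $\dim L+1$. So $Y_m$ is finite-dimensional.

\emph{Step 2. The $\cF$-completion of $X$ is coinduced.}

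The open subgroup $\Gamma_1=\Gamma^0N_\Gamma(H)$ fixes the class of $H$ up to sign, so it has infinite index. We have $X=\ind_{\Gamma_1}^\Gamma X_1$, where $X_1=\ind_H^{\Gamma_1}(\tE\cP\otimes V)$. By Proposition \ref{prp:nil} applied to $\Gamma_1$, the object $X_1$ is $\cF$-complete. Hence so is its coinduction.

We claim that the canonical map $\kappa\colon\ind X_1\to\coind X_1$ is an equivalence after restriction to any $H'\in\cF$. It is the map from a sum to a product, indexed by the $H'$-orbits in $\Gamma/\Gamma_1$. If $H'$ is finite, all terms vanish. Otherwise $H'$ is a circle, and it acts trivially on $\Gamma/\Gamma_1$. The term at $\gamma\Gamma_1$ is then $(\gamma\Gamma_1/H)_+\otimes\tE\cP\otimes V$. It vanishes unless $H'=\delta H\delta^{-1}$ for some $\delta\in\gamma\Gamma_1$. Since $N_\Gamma(H)\leq\Gamma_1$, this happens for at most one coset, which proves the claim.

Thus $\kappa$ is the $\cF$-completion of $X$. By Step 1, $\map(\bS,\kappa)$ is an equivalence.

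\emph{Step 3. A contradiction in group cohomology.}

Let $\Pi_1=\Gamma_1/\Gamma^0$, and push forward along $q\colon\Gamma\to\Pi$. Choose a maximal compact subgroup $C\geq H$ of $\Gamma^0$, and let $T$ be the tangent representation of $C/H$. By Lemma \ref{lem:push} and (P3), $q_*X_1$ is induced from the spectrum
\[ \bigl(\ind_H^C(\tE\cP\otimes V)\bigr)^C\simeq\Phi^H(S^T)\otimes V. \]
So $q_*X_1$ is a shift of the free module $N=\bQ\Pi_1\otimes V$. By Step 2, the natural map
\[ (\ind_{\Pi_1}^\Pi N)^{h\Pi}\longrightarrow(\coind_{\Pi_1}^\Pi N)^{h\Pi}\simeq N^{h\Pi_1} \]
is an equivalence for every free $\bQ\Pi_1$-module $N$. Both sides are exact functors on the derived category, and $\cd_\bQ\Pi_1\leq\cd_\bQ\Pi<\infty$. Hence the map is an equivalence for $N=\bQ$. In degree zero it is $\bQ[\Pi/\Pi_1]^\Pi\to\bQ$. The source vanishes because the index is infinite, and this is a contradiction.
\end{proof}

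\section{Stable finiteness}\label{sec:finite}

Our goal in this section is the following converse, from which Theorem \ref{thmA} follows quickly.

\begin{thm}\label{thm:nec}
Suppose that for every $N\geq0$ the functor $\Psi^Kj_!$ of the extension $K\to\Gamma\times U(N)\to G\times U(N)$ preserves colimits. Then $\Pi$ is stably finite.
\end{thm}

We assume this hypothesis until the theorem is proved. Define a thick $\otimes$-ideal
\[ \cN=\{M\in\Sp^\Pi:\map(\bS,M\otimes-)\text{ preserves colimits}\}. \]
We must show that $\bS\in\cN$.

\begin{obs}\label{obs:N}
Let $q\colon\Gamma\times U(N)\to\Pi$ be the projection. Suppose that $X$ is torsion for the family of $K$-free compact subgroups of $\Gamma\times U(N)$. Then $q_*X\in\cN$. Indeed, $\map(\bS,q_*X\otimes Y)\simeq\map(\bS,X\otimes q^*Y)$ by the projection formula, and $X\otimes q^*Y$ is again torsion.
\end{obs}

\subsection{A stable transfer}

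\begin{lem}\label{lem:sets}
If $S$ is a $\Pi$-set whose stabilizers are finite of bounded order, then $S_+\in\cN$.
\end{lem}
\begin{proof}
Write $S=\coprod_i\Pi/\Lambda_i$, and let $L_i\leq\Gamma$ be maximal compact in the preimage of $\Lambda_i$. The groups $C_i=L_i\cap\Gamma^0$ are all isomorphic, and their indices in the $L_i$ are bounded. By inducing up a faithful representation, we can embed all the $L_i$ in a single unitary group $A=U(N)$.

The graph $\Delta_i\leq L_i\times A$ of the embedding is $K$-free. Let $T_i$ be the tangent representation of $(L_i\times A)/\Delta_i$, and put
\[ X_i=\ind_{\Delta_i}^{\Gamma\times A}(S^{-T_i}\otimes\tE\cQ). \]
By Lemma \ref{lem:push} and (P3), $q_*X_i$ is induced from the $\Lambda_i$-spectrum
\[ \Psi^{C_i\times A}\coind_{\Delta_i}^{L_i\times A}\tE\cQ\simeq\Psi^{C_i}\tE\cQ\simeq\bS. \]
Hence $S_+\simeq q_*\bigoplus_iX_i$, and Observation \ref{obs:N} applies.
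\end{proof}

\begin{lem}\label{lem:rational}
The group $\Pi$ has finite rational cohomological dimension.
\end{lem}
\begin{proof}
Take $N=0$, and let $C$ be maximal compact in $\Gamma^0$. We have $q_*(\Gamma_+)\simeq\Pi_+\otimes S^{\dim C}$. So $q_*$ restricts to a functor $\Sp^{B\Gamma}\to\Sp^{B\Pi}$ on free objects, which preserves colimits and is $\Sp^{B\Pi}$-linear. Every such functor has the form $X\mapsto(D\otimes X)_{h\Gamma^0}$ for some $D\in\Sp^{B\Gamma}$ \cite[\S2]{Cno}. Evaluating at $\Gamma_+$ and taking $\Pi$-orbits shows that $D$ has underlying spectrum $S^{\dim C}$. Thus $D$ is invertible. Taking $X=D^{-1}$ in Observation \ref{obs:N}, we find that $\cN$ contains the free $\Pi$-spectrum $\bS_{h\Gamma^0}$.

Call a map of spaces $f\colon Y\to Z$ \emph{good} if the constant local system $\bQ$ lies in the thick $\otimes$-ideal of $\Fun(Z,D(\bQ))$ generated by $f_!\bQ$. Good maps are closed under base change. They are also closed under composition, by the projection formula and the fact that $h_!X$ is a retract of $h_!\bQ\otimes h_!X$ for any map $h$.

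A map with rationally acyclic fibers is good. So is a map with connected fibers whose base has finite rational cohomological dimension. To see this, let $J$ be the cofiber of $f_!\bQ\to\bQ$. It is $2$-connective, so $\bQ\to J^{\otimes k}$ is null for large $k$. Then $\bQ$ is a retract of the fiber of this map, which lies in the ideal generated by $f_!\bQ$.

We claim that $B\Gamma\to B\Pi$ is good. Its fiber $BC$ is simply connected. The homotopy groups of $BC$ are finitely generated, and they are finite in odd degrees and in large degrees. By Moore--Postnikov factorization, the map is a finite composite of maps whose fibers are either rationally acyclic or of the form $K(\Lambda,2i)$ with $\Lambda$ finitely generated. A map of the second kind is pulled back from the universal one, whose base is $K(\Lambda,2i+1)_{h\mathrm{Aut}(\Lambda)}$. This base has finite rational cohomological dimension. Indeed, $K(\Lambda,2i+1)$ is simply connected with finite-dimensional total rational homology, and $\mathrm{Aut}(\Lambda)$ has finite virtual cohomological dimension. This proves the claim.

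Consequently $E\Pi_+\otimes\bQ\in\cN$. This says that $(-)^{h\Pi}$ preserves colimits on $D(\bQ\Pi)$, so $\bQ$ is a perfect complex.
\end{proof}

\begin{lem}\label{lem:transfer}
There are a finite-dimensional free simplicial $\Pi$-set $E$, an integer $n>0$, and a map $y\colon\bS\to E_+$ in $\Sp^\Pi$ with the following property. For every finite $L\leq\Pi$, the composite $x\colon\bS\to E_+\to\bS$ restricts in the Burnside ring $A(L)$ to the class of a free $L$-set with $n$ elements. In particular, $|L|$ divides $n$.
\end{lem}
\begin{proof}
Let $E$ be the $k$-skeleton of $E\Pi$, where $k>\cd_\bQ\Pi$. Then $C_*(E;\bQ)\to\bQ$ has a section in $D(\bQ\Pi)$. By Lemma \ref{lem:sets} we have $E_+\in\cN$, so
\[ \map(\bS,E_+)\otimes\bQ\simeq\map(\bS,E_+\otimes\bQ)\simeq C_*(E;\bQ)^{h\Pi}. \]
A positive multiple of the section therefore lifts to a map $y$, and the composite $x$ has underlying degree $n>0$. Since $x$ factors through a free spectrum, its degree on geometric fixed points is zero at every nontrivial finite subgroup. An element of $A(L)$ with these marks is $(n/|L|)[L]$.
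\end{proof}

The resulting bound on the orders of finite subgroups is a variant of an argument of Kropholler \cite{Kro}.

\subsection{Power operations}

\begin{lem}\label{lem:power}
Let $n\geq1$.
\begin{enumerate}
\item There is a symmetric monoidal functor $P\colon\Sp^\Pi\to\Sp^{\Pi\times\Sigma_n}$ with $P(Z_+)\simeq(Z^n)_+$. It commutes with restriction to finite subgroups $L$. There it induces the map $A(L)\to A(L\times\Sigma_n)$ that sends a finite $L$-set $T$ to $T^n$.
\item There is a map $d\colon\Psi^{\Sigma_n}\bS\to\bS$ in $\Sp^\Pi$ that induces on $\pi_0^L$ the homomorphism
\[ A(L\times\Sigma_n)\to A(L),\qquad[T]\mapsto[T^{\mathrm{free}}/\Sigma_n]. \]
Here $T^{\mathrm{free}}$ is the set of points with trivial stabilizer in $\Sigma_n$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $\Sp^{\Pi\times\Sigma_n}\simeq\lim_{\Pi/L}\Sp^{L\times\Sigma_n}$. So it suffices to give constructions for finite groupoids $\mathfrak g$ that are natural under restriction along coverings. We use the functor $\mathrm{SH}$ on spans of finite groupoids from \cite[\S9]{BH}. It is compatible with $\Sigma^\infty_+$, and $\mathrm{SH}(\mathfrak g)$ is naturally the $\infty$-category of spectral Mackey functors on finite $\mathfrak g$-sets.

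For (1), apply $\mathrm{SH}$ to the natural span $\mathfrak g\leftarrow\mathfrak g\times B\Sigma_{n-1}\to\mathfrak g\times B\Sigma_n$.

For (2), recall that the Mackey functor $\bS$ sends $U$ to the group completion of the groupoid of finite $\mathfrak g$-sets over $U$. Fixed points are given by precomposition with inflation of finite sets. So $\Psi^{\Sigma_n}\bS$ sends $U$ to the group completion of the groupoid of finite $(\mathfrak g\times B\Sigma_n)$-sets over $U$. The functor $T\mapsto T^{\mathrm{free}}/\Sigma_n$ commutes with disjoint unions, with pullback and pushforward in $U$, and with restriction in $\mathfrak g$. These compatibilities are canonical isomorphisms between functors of ordinary groupoids, and they are coherent by the universal property of the quotient. Group completion gives $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
Take $E$, $y$ and $n$ from Lemma \ref{lem:transfer}, and consider the composite
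\[ \bS\longrightarrow\Psi^{\Sigma_n}\bS\xrightarrow{\Psi^{\Sigma_n}P(y)}\Psi^{\Sigma_n}(E^n)_+\longrightarrow\Psi^{\Sigma_n}\bS\xrightarrow{\ d\ }\bS. \]
Its restriction to a finite subgroup $L$ is the class of $(T^n)^{\mathrm{free}}/\Sigma_n$, where $T$ is an $L$-set with $n$ elements. This is the set of $n$-element subsets of $T$, which is a single point. So the composite is an equivalence, and $\bS$ is a retract of $\Psi^{\Sigma_n}(E^n)_+$.

Let $S$ be the disjoint union of the orbits $\Pi/L$ over all finite subgroups $L$. Their orders divide $n$, so $S_+\in\cN$ by Lemma \ref{lem:sets}. The $(\Pi\times\Sigma_n)$-complex $E^n$ is finite-dimensional and has finite stabilizers. In each dimension, its set of cells $Z$ admits an equivariant map to $S$, so $Z_+$ is a retract of $Z_+\otimes S_+$. Hence $(E^n)_+$ lies in the thick $\otimes$-ideal generated by the inflation of $S_+$. By the projection formula, $\Psi^{\Sigma_n}(E^n)_+\in\cN$. Therefore $\bS\in\cN$.
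\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lem:finite}, conditions (i) and (ii) pass to every pullback of $\psi$. As (ii) implies $(\circ)$, every pullback is tame by Theorem \ref{thmB}.

Conversely, suppose that $\psi$ is universally tame. Theorem \ref{thm:nec} gives (i). The group $\pi_1\Gamma$ is generated by the classes of finitely many homomorphisms $\lambda\colon\bT\to\Gamma$. If (ii) fails, one of these classes has an infinite orbit under $\Gamma$, and hence under $K$. Pull $\psi$ back along $\rho\lambda\colon\bT\to G$. The graph of $\lambda$ is a $K$-free circle in $\Gamma\times_G\bT$ whose class has an infinite orbit. By Lemma \ref{lem:finite} and Theorem \ref{thmB}, this pullback is not tame.
\end{proof}

\section{Multiplicative structure}\label{sec:mult}

We now prove Theorems \ref{thmC} and \ref{thmD}. For the first we follow the Verdier quotient strategy of \cite[\S I.3]{NS} and \cite[\S5]{QS}. Locally nilpotent objects take the place of induced objects, which makes closure under norms easy to check.

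\subsection{Recollections on \texorpdfstring{$G$}{G}-symmetric monoidal structures}

Let $\cB$ be the $\infty$-category of spans $U\leftarrow W\to V$ of finite disjoint unions of $G$-orbits in which $W\to V$ is a finite covering. Let $\cB_0\subset\cB$ be the subcategory of backward maps. A \emph{$G$-symmetric monoidal $\infty$-category} is a cocartesian fibration over $\cB$ classified by a product-preserving functor. A \emph{lax $G$-symmetric monoidal functor} is a functor over $\cB$ that preserves cocartesian edges over $\cB_0$. For finite $G$ these are the definitions of \cite[\S5.1]{QS}.

By \cite[Thm.~D]{HJS}, $\underline{\Sp}^G$ has such a structure with distributive norm functors $w_\otimes$. In particular the norms preserve filtered colimits. On suspension spectra they are given by indexed smash products, and indexed smash products preserve finite complexes \cite[App.~D]{HJS}.

The structure extends by descent to finite coverings of arbitrary $G$-spaces. So $U\mapsto\Loc(S\times U)$ carries a pointwise structure for every $G$-space $S$, and restriction along maps of $G$-spaces is $G$-symmetric monoidal. The right adjoint $p_*$ of $p^*$ is then lax $G$-symmetric monoidal.

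\subsection{Norms and localization}

For $U=\coprod_iG/H_i$, call an object of $\Loc(B\times U)$ locally nilpotent if each component is so for the group $\Gamma_{H_i}$.

\begin{lem}\label{lem:W}
The class of maps with locally nilpotent cofiber is preserved by restrictions and by norms.
\end{lem}
\begin{proof}
The claim for restrictions is clear. For norms we first make two remarks about a cofiber sequence $X\xrightarrow{f}X'\to X''$ and a map $u\colon\bS\to Y$ in a stably symmetric monoidal $\infty$-category. If $X''\otimes u$ is null, there are maps $g,g'\colon X'\to X\otimes Y$ with
\begin{equation}\label{eq:inv}
gf\simeq X\otimes u,\qquad(f\otimes Y)g'\simeq X'\otimes u,
\end{equation}
because both obstructions factor through a shift of $X''\otimes u$. Conversely, \eqref{eq:inv} implies that $X''\otimes u\otimes u$ is null. Indeed, the second identity shows that $X''\otimes u$ factors through the boundary map $X''\to\Sigma X$, and the first shows that $u$ annihilates the boundary map.

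Now let $w\colon U\to V$ be a finite covering, and let $f$ be a map in $\Loc(B\times U)$ with locally nilpotent cofiber. We may assume that $V=G/G$. Fix a compact subgroup $L\leq\Gamma$. Restriction to $L$ is induced by restriction to $\rho L$, followed by pullback along a map from the classifying $\rho L$-space of the extension $L\cap K\to L\to\rho L$. Both operations commute with norms. So we may assume that $\Gamma=L$ is compact.

Write $U=\coprod_iG/H_i$. Choose test maps $u_i\colon S^0\to Y_i$ for the groups $\Gamma_{H_i}$ that annihilate the components of the cofiber of $f$. Then \eqref{eq:inv} holds for $u=(j^*\Sigma^\infty u_i)_i$. Since $w_\otimes$ is symmetric monoidal, \eqref{eq:inv} also holds for $w_\otimes f$ and $w_\otimes u$.

We have $w_\otimes u\simeq j^*\Sigma^\infty u'$, where $u'\colon S^0\to Y'$ is the indexed smash product of the $u_i$. We claim that $u'$ is a test map. The complex $Y'$ is finite. For $M\notin\cF$, the space $(Y')^M$ is a smash product of fixed point spaces of the $Y_i$, taken for conjugates of the groups $M\cap\gamma\Gamma_{H_i}\gamma^{-1}$. Each of these groups contains $M\cap K\neq1$, so each factor is $S^0$. Thus $u'$ is a test map, and $u'\wedge u'$ annihilates the cofiber of $w_\otimes f$.
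\end{proof}

\begin{lem}\label{lem:reflect}
Let $\cC$ and $\cD$ be cocartesian fibrations with stable fibers over a small $\infty$-category $\cB$. Assume that $\cC$ is small, that the fibers of $\cD$ are presentable, and that the pushforward functors of $\cD$ preserve filtered colimits. Let $I_b\subset\cC_b$ be stable subcategories. Assume that the class $W$ of fiberwise maps with cofiber in some $I_b$ is preserved by pushforward.

Then the functors inverting $W$ form a reflective subcategory of $\Fun_{/\cB}(\cC,\cD)$, and the reflection $R$ is computed fiberwise. If $\Phi$ is exact on $\cC_b$ and $X\in\cC_b$, then
\[ (R\Phi)(X)\simeq\colim_{Y\in(I_b)_{/X}}\Phi(\cofib(Y\to X)). \]
\end{lem}
\begin{proof}
By \cite[Prop.~2.1.4]{Hin}, the localization $\ell\colon\cC\to\cC[W^{-1}]$ is a map of cocartesian fibrations, given on fibers by the Verdier quotients $\cC_b\to\cC_b/I_b$. The reflection is $\ell^*\ell_!$, provided that the relative left Kan extension $\ell_!$ exists.

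For $Z\in\cC_b/I_b$, consider the inclusion of comma $\infty$-categories $(\ell_b\downarrow Z)\subset(\ell\downarrow Z)$. Cocartesian pushforward gives it a left adjoint, so it is cofinal. Its source has finite colimits, so it is filtered. By assumption, filtered colimits in $\cD_b$ are relative colimits \cite[Prop.~4.3.1.10]{HTT}. Hence $\ell_!$ exists and is computed fiberwise \cite[\S4.3.2]{HTT}. The formula is \cite[Thm.~I.3.3]{NS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\cD\to\cB$ be the fibration of $G$-spectra. The fibration $U\mapsto\Loc(B\times U)$ is the filtered union of its small full subfibrations $\cC$ that are fiberwise stable, closed under pushforward, and contain the compact objects. The space of structures in the theorem is the limit of the corresponding spaces for the $\cC$. So it suffices to show that each of those is contractible.

Let $I$ consist of the locally nilpotent objects of $\cC$. By Lemma \ref{lem:W}, we can apply Lemma \ref{lem:reflect} over both $\cB$ and $\cB_0$. The two reflections are compatible, since they are computed fiberwise.

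Over $\cB_0$, the map $\beta$ is the reflection of $p_*$. Indeed, its target inverts $W$ by Observation \ref{obs:nil}. Its fiber $F=\Psi^Kj_!$ preserves colimits, so every equivariant homotopy class in $F(X)$ comes from a compact object $c\to X$. By Theorem \ref{thmB} and Proposition \ref{prp:nil}, $c$ lies in $I$. The formula of Lemma \ref{lem:reflect} now gives $RF=0$.

Over $\cB$, the reflection $p_*\to Rp_*$ therefore restricts to $\beta$ over $\cB_0$. In particular $Rp_*$ is lax $G$-symmetric monoidal, which proves existence. Now let $p_*\to\Phi$ be any map over $\cB$ that restricts to $\beta$. Then $\Phi$ inverts $W$, and the induced map $Rp_*\to\Phi$ is a fiberwise equivalence. So $p_*\to\Phi$ is itself a reflection. The space of structures is thus a fiber of the map from the space of reflections over $\cB$ to the space of reflections over $\cB_0$. Both spaces are contractible.
\end{proof}

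\subsection{A Tate construction without products}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $K$ be free on $t,g_1,g_2,\dots$, and put $R=\bS[K]$. All products below are indexed by these generators. We have $X^{hK}=\fib(X\to\prod X)$, so the assembly map has source $\fib(X\to(\prod R)\otimes_RX)$. Its cofiber is
\[ X^{tK}\simeq\fib\Bigl(\bigl(\textstyle\prod R\bigr)\otimes_RX\to\prod X\Bigr). \]
For a discrete module $N$, the groups $\pi_0N^{tK}$ and $\pi_{-1}N^{tK}$ are therefore the kernel and the cokernel of
\[ \mu_N\colon\bigl(\textstyle\prod\bZ K\bigr)\otimes_{\bZ K}N\to\prod N. \]

Suppose that $(-)^{tK}$ is lax monoidal. Any map $a\colon\bS\to\Sigma R$ sends the unit of $\bS^{tK}$ to zero, since $R^{tK}=0$. By unitality and naturality, $(a\otimes N)^{tK}$ is then zero on homotopy groups for every $N$.

Consider the extension $0\to\bZ K\to E\to\bZ\to0$, where $E=\bZ K\oplus\bZ e$ with $te=e$ and $g_ie=e+t^i$. Since $BK$ is one-dimensional, its class lifts to a map $a\colon\bS\to\Sigma R$. Hence the connecting homomorphism
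\[ \partial\colon\ker\mu_N\to\operatorname{coker}\mu_{\bZ K\otimes N} \]
of the sequence $0\to\bZ K\otimes N\to E\otimes N\to N\to0$ vanishes for every $N$.

Take $N=\bZ[K/H]$, where $H=\langle g_1,g_2,\dots\rangle$, and let $v\in N$ be the identity coset. Let $\xi\in\prod\bZ K$ have coordinate $g_i-1$ at $g_i$ and coordinate $0$ at $t$. Then $\xi\otimes v\in\ker\mu_N$. By the snake lemma, $\partial(\xi\otimes v)$ is represented by the sequence with coordinates
\[ (g_i-1)(e\otimes v)=t^i\otimes v. \]
The coordinates of any sequence in the image of $\mu$ lie in a finitely generated submodule. But $\bZ K\otimes N$ is free on the elements $1\otimes kv$ for $kH\in K/H$, and $t^i\otimes v=t^i(1\otimes t^{-i}v)$. The cosets $t^{-i}H$ are distinct. So $\partial(\xi\otimes v)\neq0$, which is a contradiction.
\end{proof}

\begin{thebibliography}{DHLPS}

\bibitem[Abe]{Abe} H.~Abels, \emph{Parallelizability of proper actions, global $K$-slices and maximal compact subgroups}, Math. Ann. 212 (1974).

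\bibitem[AP]{AP} N.~Andrew and I.~Patchkoria, \emph{On the Farrell--Tate $K$-theory of $\mathrm{Out}(F_n)$}, arXiv:2505.21803.

\bibitem[BH]{BH} T.~Bachmann and M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem[BDP]{BDP} N.~B\'arcenas, D.~Degrijse and I.~Patchkoria, \emph{Stable finiteness properties of infinite discrete groups}, arXiv:1605.00845.

\bibitem[Cno]{Cno} B.~Cnossen, \emph{Twisted ambidexterity in equivariant homotopy theory}, arXiv:2303.00736.

\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens, \emph{The Adams isomorphism revisited}, arXiv:2311.04884.

\bibitem[DHLPS]{DHLPS} D.~Degrijse, M.~Hausmann, W.~L\"uck, I.~Patchkoria and S.~Schwede, \emph{Proper equivariant stable homotopy theory}, arXiv:1908.00779.

\bibitem[Far]{Far} F.~T.~Farrell, \emph{An extension of Tate cohomology to a class of infinite groups}, J. Pure Appl. Algebra 10 (1977).

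\bibitem[Gra]{Gra} B.~Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology 5 (1966).

\bibitem[GM]{GM} J.~P.~C.~Greenlees and J.~P.~May, \emph{Generalized Tate cohomology}, Mem. Amer. Math. Soc. 113 (1995).

\bibitem[HP]{HP} G.~Heuts and I.~Patchkoria, \emph{Chromatic Euler characteristics and duality for infinite groups}, arXiv:2606.28107.

\bibitem[HJS]{HJS} K.~Hilman, B.~Juran and N.~Stewart, \emph{Normed idempotence of spectra and distributivity in equivariant higher algebra}, arXiv:2610.22074.

\bibitem[Hin]{Hin} V.~Hinich, \emph{Dwyer--Kan localization revisited}, Homology Homotopy Appl. 18 (2016).

\bibitem[HL]{HL} M.~Hopkins and J.~Lurie, \emph{Ambidexterity in $K(n)$-local stable homotopy theory}, preprint, 2013.

\bibitem[Ill]{Ill} S.~Illman, \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion}, J. Reine Angew. Math. 524 (2000).

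\bibitem[Kle1]{Kle1} J.~R.~Klein, \emph{The dualizing spectrum of a topological group}, Math. Ann. 319 (2001).

\bibitem[Kle2]{Kle2} J.~R.~Klein, \emph{Axioms for generalized Farrell--Tate cohomology}, J. Pure Appl. Algebra 172 (2002).

\bibitem[Kro]{Kro} P.~H.~Kropholler, \emph{On groups of type $FP_\infty$}, J. Pure Appl. Algebra 90 (1993).

\bibitem[LN]{LN} I.~J.~Leary and B.~E.~A.~Nucinkis, \emph{Some groups of type $VF$}, Invent. Math. 151 (2003).

\bibitem[LMS]{LMS} L.~G.~Lewis, J.~P.~May and M.~Steinberger, \emph{Equivariant stable homotopy theory}, Lecture Notes in Math. 1213, Springer, 1986.

\bibitem[LNP]{LNP} S.~Linskens, D.~Nardin and L.~Pol, \emph{Global homotopy theory via partially lax limits}, arXiv:2206.01556.

\bibitem[HTT]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton, 2009.

\bibitem[MNN]{MNN} A.~Mathew, N.~Naumann and J.~Noel, \emph{Nilpotence and descent in equivariant stable homotopy theory}, Adv. Math. 305 (2017).

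\bibitem[NS]{NS} T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta Math. 221 (2018).

\bibitem[QS]{QS} J.~D.~Quigley and J.~Shah, \emph{On the parametrized Tate construction}, J. Topol. (2025), arXiv:2110.07707. Section numbers refer to the version of October 2021.

\bibitem[Rak]{Rak} A.~Raksit, \emph{Notes on Tate cohomology}, arXiv:2601.17677.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Stud. 70, Princeton, 1971.

\end{thebibliography}

\end{document}
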